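# Selective excitation of angular momentum modes in tunnel-coupled two-dimensional Bose gases at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of the $\pi$-state of two tunnel-coupled, harmonically trapped two-dimensional Bose gases. For every repulsive interaction strength and every radial quantum number $n$, we prove that each mode of sufficiently high angular momentum $l$ has a band of couplings throughout which it is the only instability. The angular momentum needed grows as $6n2^n$ for large $n$, independently of the interactions. Below an explicit interaction strength, every $l\ge1$ can be selected. We also show that generic infinitesimal noise develops into a star-shaped density pattern, and obtain its growth and decay in closed form.

## I. Introduction

Two tunnel-coupled degenerate Bose gases with a phase difference of $\pi$ can release their tunneling energy by creating pairs of excitations. In coupled rings this populates rotating modes [1], and the uniform density allows the stability diagram to be found explicitly [2,3]. Related pair creation occurs in extended Josephson junctions [4] and in trapped spinor condensates [5,6]. In a trap, the inhomogeneous density couples infinitely many radial modes, and these resonances have been treated numerically or with approximate models of the confinement.

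Montgomery, Scott, Lesanovsky and Fromhold [7] considered two coupled disks. Their numerical stability diagram, for one interaction strength and $|l|\le4$, contains couplings at which a single mode is unstable. Their simulations show the $l=4$ mode forming a star pattern and then returning its atoms to the $\pi$-state. They also noted that interactions broaden the unstable bands, so that overlap can spoil the selection. To our knowledge, it has not been established which modes can be selected, or whether selection survives strong interactions.

In this paper, we answer these questions for the untruncated Gross-Pitaevskii equations. We show that infinitely many bands remain isolated however strong the interactions are, and find the sharp asymptotic threshold for isolation (Theorem 1). For an explicit range of interaction strengths we select every angular momentum (Theorem 2). We then follow the instability through its nonlinear saturation (Theorem 3).

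## II. System and Methodology

We use oscillator units and write $H=\frac12(-\nabla^2+r^2)-1$. The upper and lower clouds, each normalized to unity, obey

$$i\partial_t\chi^{\alpha/\beta}=\big(H-\mu-\kappa+g|\chi^{\alpha/\beta}|^2\big)\chi^{\alpha/\beta}-\kappa\chi^{\beta/\alpha},\tag{1}$$

with $g,\kappa>0$. This is the model of Ref. [7], in the units in which its non-interacting resonances lie at $\kappa=n+|l|/2$. The $\pi$-state is $(\phi,-\phi)$, where $\phi$ is the normalized ground state:

$$(H+W)\phi=\mu\phi,\qquad W=g\phi^2 .$$

We use the standard facts that $\phi$ is positive, smooth and radially decreasing, and that its oscillator tail gives $W\sim Ar^{2\mu}e^{-r^2}$ with $A=A(g)>0$.

Let $W_0=W(0)$. The radial Wronskian of $\phi$ and $e^{-r^2/2}$ vanishes at $0$ and $\infty$. Its derivative $2r(W-\mu)\phi e^{-r^2/2}$ changes sign once, from positive to negative. Hence $\phi e^{r^2/2}$ increases, and

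$$W\ge W_0e^{-r^2},\qquad W_0\le g/\pi .\tag{2}$$

In the sector of angular momentum $l\ge0$, $H$ has real normalized radial eigenfunctions $e_{n,l}\propto r^lL_n^l(r^2)e^{-r^2/2}$ with energies $\varepsilon_{n,l}=2n+l$. We denote the corresponding eigenvalues of $H+cW$ by $\lambda^{(c)}_{n,l}$, and set $b_{n,l}=\langle e_{n,l},We_{n,l}\rangle$. The sector label is omitted when it is clear. The Laguerre generating function gives

$$G_{km}\equiv\langle e_k,e^{-r^2}e_m\rangle=\frac{(k+m+l)!}{2^{k+m+l+1}\sqrt{k!\,m!\,(k+l)!\,(m+l)!}} .\tag{3}$$

In particular, $G_{kk}=2^{-\varepsilon_k-1}\binom{\varepsilon_k}{k}=O(\varepsilon_k^{-1/2})$. Since $W\le\tau+C_\tau e^{-r^2}$ for every $\tau>0$, we have $b_k\to0$ as $\varepsilon_k\to\infty$, uniformly in the sector.

## III. Stability analysis of the $\pi$-state

Perturbations with opposite signs in the two clouds obey the Bogoliubov equations of a single ground state. Their energy is non-negative, so their frequencies are real. Perturbations with equal signs obey

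$$\big(H-E-\omega\sigma_z+MW\big)\begin{pmatrix}u\\v\end{pmatrix}=0,\qquad M=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad E=\mu+2\kappa .\tag{4}$$

Tuning the coupling thus amounts to tuning $E$. The sectors $\pm l$ have identical spectra, which are discrete and symmetric under $\omega\to-\omega$ and $\omega\to\omega^*$. We call the state *stable* if all frequencies are real. A non-real frequency requires $\|u\|=\|v\|$, so the two rows of Eq. (4) give

$$\operatorname{dist}\big(E\pm\omega,\ \operatorname{spec}(H+2W)\big)\le W_0\tag{5}$$

within its sector.

We define the *band* $(n,l)$ as the interval

$$I_{n,l}=\big(\lambda^{(1)}_{n,l},\,\lambda^{(3)}_{n,l}\big).$$

Every $E$ in this band gives a purely growing mode, by the criterion of Jones and Grillakis [8]; see also Ref. [9]. To check this, let $L_-=H+W-E$ and $L_+=H+3W-E$, and let $Q$ project off $\ker L_-$. On the range of $Q$, the operator $QL_+Q+\gamma^2L_-^{-1}$ has at most $n$ non-positive eigenvalues at $\gamma=0$, and at least $n+1$ negative ones at large $\gamma$. It therefore has a null vector $p$ at some $\gamma>0$. Then $q=-L_+p/\gamma$ satisfies $L_-q=\gamma p$, and $e^{\gamma t}(p+iq)\cos l\theta$ solves the linearized equation.

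The difficulty is to exclude all other instabilities. We say that $l$ is *selected* if the only non-real frequencies are one simple pair $\pm i\gamma$ in each of the sectors $\pm l$. A band is *isolated* if $l$ is selected throughout it and the state is stable on an interval adjoining each end.

### A. Isolated bands (any $g>0$)

**Theorem 1.** *For every $g>0$ and $n\ge0$, there is a smallest integer $l_*(n,g)\ge1$ such that $I_{n,l}$ is isolated for all $l\ge l_*(n,g)$. For every $g>0$,*

$$\lim_{n\to\infty}\frac{l_*(n,g)}{n\,2^n}=6 .\tag{6}$$

*For fixed $n$ and $N=2n+l\to\infty$, the band edges are $N+(1+o(1))b$ and $N+(3+o(1))b$, and the growth rate within the band satisfies*

$$\gamma^2=b^2-(E-N-2b)^2+o(b^2),\qquad b=b_{n,l}\sim B_n\equiv\frac{A\,N^{n+\mu}}{2^{N+\mu+1}\,n!}.\tag{7}$$

The proof has five steps.

*1. Reduction to a resonant pair.* Fix a sector $l'$ and two levels $k,m$. Consider frequencies for which $\operatorname{Re}(E+\omega)$ is within $1$ of $\varepsilon_k$ and $\operatorname{Re}(E-\omega)$ is within $1$ of $\varepsilon_m$. Let $\mathcal R$ be the inverse of $H-E-\omega\sigma_z$ on the complement of $(e_k,0)$ and $(0,e_m)$, extended by zero.

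We have $\|W^{1/2}\mathcal R\|\to0$ as $\varepsilon_k,\varepsilon_m\to\infty$. Indeed, each of the $J$ nearest levels on either side contributes at most $b_i^{1/2}\to0$. All other levels together contribute at most $W_0^{1/2}/(2J+1)$, and $J$ is arbitrary. The same norm tends to zero as $g\to0$, for any $k,m$.

In either limit, we can solve Eq. (4) for the complementary component. Its norm is $o(1)$ relative to the resonant component $(c_1e_k,c_2e_m)$. What remains is the exact equation

$$\begin{pmatrix}\varepsilon_k-E-\omega+V_{11}&V_{12}\\V_{12}&\varepsilon_m-E+\omega+V_{22}\end{pmatrix}\begin{pmatrix}c_1\\c_2\end{pmatrix}=0 .\tag{8}$$

Here $V$ is the matrix of $W^{1/2}(M^{-1}+W^{1/2}\mathcal RW^{1/2})^{-1}W^{1/2}$ between the two resonant states. It is analytic in $\omega$, real for real $\omega$, and satisfies

$$V_{11}=(2+o(1))b_k,\qquad V_{22}=(2+o(1))b_m,\qquad V_{12}=\langle e_k,We_m\rangle+o\big(\sqrt{b_kb_m}\big).$$

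These errors are relative, which lets us resolve exponentially narrow bands. The zeros of the determinant $D(\omega)$ of Eq. (8) are the eigenfrequencies, with their multiplicities. The same elimination for $H+cW$, together with continuity in $c$, gives

$$\lambda_k^{(c)}=\varepsilon_k+(c+o(1))b_k,\qquad c=1,2,3.\tag{9}$$

For non-real $\omega$, the condition $\|u\|=\|v\|$ gives $|c_1/c_2|\to1$. Dividing the rows of Eq. (8) by $c_1$ and $c_2$ and adding them yields a necessary condition for instability:

$$\big|E-(k+m+l')-b_k-b_m\big|\le|\langle e_k,We_m\rangle|+o(b_k+b_m).\tag{10}$$

The matrix element on the right is at most $\sqrt{b_kb_m}$.

*2. Matrix elements.* Suppose $k+m+l'=N\to\infty$ with $m\le k\le N^{1/4}$, and put $j=k-m$ and $s=r^2$. Gershgorin's theorem, applied to the Laguerre recurrence, places all zeros of $L^{l'}_k$ at $N(1+o(1))$. Thus $k!|L_k^{l'}(s)|$ is at most $(s+2N)^k$ everywhere, and at least $(N/5)^k$ for $|s-N/2|\le N/4$.

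The normalized weight $s^{l'}e^{-2s}$ decays exponentially in $|s-N/2|$ outside any interval $|s-N/2|\le\tau N$. Since $k=o(N)$, this remains true after multiplication by $(L_k^{l'})^2$, and likewise for $m$. Under these weights, the mean of $|We^{s}/[A(N/2)^\mu]-1|$ therefore tends to zero. The Cauchy-Schwarz inequality then gives

$$\langle e_k,We_m\rangle=A(N/2)^\mu\Big[G_{km}+o\big(\sqrt{G_{kk}G_{mm}}\big)\Big],$$

and similarly for the diagonal elements. With Eq. (3) we obtain, uniformly in this range,

$$b_k\sim2^{-j}B_k,\qquad b_m\sim2^jB_m,\qquad\langle e_k,We_m\rangle\sim\sqrt{b_kb_m}.\tag{11}$$

For $j\ge1$, the ratio $b_m/b_k$ is $O[(4k/N)^j]$, which tends to zero.

*3. Low-lying modes are not resonant.* Fix $\rho>6$ and $3<\rho'<\rho/2$. Take any sequence $(n,l)$ with $l\to\infty$ and $l\ge\rho(n+1)2^n$, and let

$$\delta\equiv E-N\in\big[\tfrac34B_n,\ \rho'B_n\big].\tag{12}$$

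Then $n=O(\ln N)$ and $\delta\le2^{-N}e^{O(\ln^2N)}$. By Eqs. (9) and (11), this window eventually contains the closed band in its interior.

Suppose there is a non-real frequency in some sector $l'$. We take $\operatorname{Re}\omega\ge0$ and $\|u\|=\|v\|=1$, write $E_\pm=E\pm\omega$, and pass to subsequences as needed. We claim that $\operatorname{Re}E_-\to\infty$.

Otherwise, by Eq. (5), we may assume that $E_-$ is bounded and $l'$ is fixed. Let $h=H+2W$. The operators $hWh^{-1}$ and $h^{-1}Wh$ are bounded, because $W$, $\nabla W$ and $\nabla^2W$ are bounded. Equation (4) gives $\|hv\|=O(1)$ and $\|h^{-1}u\|=O(1/N)$, and hence

$$\|h(h-E_+)u\|=\|hWv\|=O(1),\qquad\|(1-E_-h^{-1})v\|=\|h^{-1}Wu\|=O(1/N).$$

By the spectral theorem, both $E_+$ and $E_-$ lie within $O(1/N)$ of eigenvalues of $h$. Thus

$$\lambda^{(2)}_k+\lambda^{(2)}_m=2N+O(1/N),$$

with $m$ fixed and $k\sim N$. Since $\lambda_k^{(2)}-\varepsilon_k\sim2b_k\to0$, this forces $\lambda_m^{(2)}$ to be an integer, and then $b_k=O(1/N)$. But $b_k\ge W_0G_{kk}$, which is of order $N^{-1/2}$ in a fixed sector. This contradiction proves the claim.

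*4. Only one pair survives.* Equation (10) now applies to the levels nearest to $E_\pm$. It requires $k+m+l'=N$ and $\delta\ge(1-o(1))\sqrt{b_kb_m}$. We order the indices so that $k\ge m$, and distinguish three cases.

- If $k>N^{1/4}$, Eqs. (2) and (3) give $\sqrt{b_kb_m}\ge W_02^{-N-1}2^{k/2}\gg B_n$. This contradicts Eq. (12).
- If $k\le N^{1/4}$ and $j\ge1$, Eqs. (10) and (11) give $\delta\sim2^{-j}B_k$. For $k\le n$, we have $2^{-j}B_k\le B_n/2$. For $k>n$, we have $2^{-j}B_k\ge2^{-k}B_k\ge2^{-n-1}B_{n+1}\ge\rho B_n/2$. Both contradict Eq. (12).
- If $k=m\le N^{1/4}$, then $(1-o(1))B_k\le\delta\le(3+o(1))B_k$. Since $B_{k+1}/B_k=N/(k+1)\to\infty$, only $k=n$ is possible.

Any instability therefore has $l'=l$ and $k=m=n$. For this pair,

$$D(\omega)=(\delta-2b)^2-b^2-\omega^2+o(b^2+b|\omega|).$$

All zeros are $O(b)$, and by Rouché's theorem there are exactly two. The spectral symmetries make them $\pm\omega$, with $\omega^2$ real and continuous in $E$.

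Inside the band, these zeros are the growing and decaying modes found above. They vanish only when $L_+$ or $L_-$ is singular, that is, at the band edges. They are real at both ends of the window (12), and so remain real up to the edges.

The band is thus isolated, and Eq. (7) follows. We have shown that $l_*$ is finite and that $\limsup_n l_*/(n2^n)\le6$.

*5. The constant is sharp.* Let $2<\rho<6$, $l=\lfloor\rho(n+1)2^n\rfloor$ and $n\to\infty$. Consider the pair $k=n+1$, $m=0$ in the sector $l'=l+n-1\ne l$. By Eq. (11), $b_k+b_m\sim\rho B_n/2$ and $V_{12}\ne0$.

Put $\omega=n+1+\nu$. For real $|\nu|\le\frac12$, Cauchy's estimate gives $\partial_\nu V=o(1)$. The first diagonal entry of Eq. (8) therefore decreases through a single zero, at $\nu_1=-\delta+(2+o(1))b_k$. The second increases through a single zero, at $\nu_2=\delta-(2+o(1))b_m$.

Because $1<\rho/2<3$, continuity gives an $E\in I_{n,l}$ with $\nu_1=\nu_2$. At this coupling, $D\le-V_{12}^2<0$ for all real $|\nu|\le\frac12$. Yet $D=-\nu^2+o(1)$ has two zeros in the disk $|\nu|<\frac12$, so they are non-real. This collision of a positive- and a negative-energy mode, of the kind discussed in Ref. [10], destroys the isolation of $I_{n,l}$. Equation (6) follows. ∎

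### B. Selection of every angular momentum ($g\le\pi/3$)

**Theorem 2.** *Let $0<g\le\pi/3$ and $l\ge1$. Let $E_l$ be the smallest of $\lambda^{(3)}_{0,l}$ and the finitely many numbers $\frac12(\lambda^{(1)}_{k,l'}+\lambda^{(1)}_{m,l'})$ with $k+m+l'=l$ and $k+m>0$. Then $E_l>\lambda^{(1)}_{0,l}$. The $\pi$-state is stable for $l\le E<\lambda^{(1)}_{0,l}$, and $l$ is selected for $\lambda^{(1)}_{0,l}<E<E_l$.*

The instability therefore sets in exactly at $2\kappa=\lambda^{(1)}_{0,l}-\mu$.

*1. Counting real frequencies.* By Eq. (2), $W_0\le\frac13$, so each closed band $\bar I_k$ lies in $(\varepsilon_k,\varepsilon_k+1)$.

Without the off-diagonal terms in Eq. (4), the frequencies in a sector are $\pm(\lambda^{(2)}_k-E)$. For large $K$, exactly $2(K+1)$ of them lie in the strip $|\operatorname{Re}\omega|<\varepsilon_K+\frac32-E$. All frequencies are at least $\frac12$ from its boundary. The off-diagonal terms have norm at most $\frac13$, so they do not change this count.

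For real $\omega$, the self-adjoint operator in Eq. (4) lies between the operators $H+cW-E-\omega\sigma_z$ with $c=1$ and $c=3$. Outside the intervals $\pm(\bar I_k-E)$, these two bounds are invertible and have equally many negative eigenvalues. That number changes by one across any interval that meets no other. By the min-max principle, each such interval contains a real frequency.

Comparing the two counts, we see that a sector is stable unless $2E\in\bar I_k+\bar I_m$ for some $k,m$. For $l\le E<E_l$, such an overlap requires $k+m+l'=l$. The definition of $E_l$ then leaves only $k=m=0$ and $E\in\bar I_{0,l}$. In that case all frequencies but two are real, and inside the band those two are $\pm i\gamma$.

It remains to show that $E_l>\lambda^{(1)}_{0,l}$. Dropping the superscript, this follows from

$$\lambda_{n+1,l}>\lambda_{n,l+2},\qquad\lambda_{0,l+1}+\lambda_{0,l-1}\ge2\lambda_{0,l},\tag{13}$$

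since then $\lambda_{k,l'}+\lambda_{m,l'}>\lambda_{0,l'+2k}+\lambda_{0,l'+2m}\ge2\lambda_{0,l}$.

Inequalities of this kind, for potentials convex in $r^2$, come from the work of Grosse, Martin, Baumgartner and Stubbe on quarkonium levels [11]. We show that the self-consistent potential has this convexity, and include proofs of Eq. (13) in two dimensions.

*2. Convexity of the density.* Write a radial function as $r^lf(s)$, and let primes denote $d/ds$. With $U=s/2-1+W$, the radial operator is

$$\mathcal H_lf=-2[sf''+(l+1)f']+Uf,$$

which is symmetric with weight $s^l$. For a nodeless eigenfunction, $y=-f'/f$ obeys

$$sy'=\Phi(s,y)\equiv sy^2-(l+1)y+\tfrac12(\lambda-U).\tag{14}$$

For $f=\phi$ we have $l=0$, $y\ge0$ and $W''=2WX$, where $X=2y^2-y'$. Differentiating Eq. (14) gives

$$sX'+2(1+sy)X=4sy^3+3y^2-yW+\tfrac14 .$$

The right-hand side is positive, because $W<\sqrt3$. Hence $s^2X/\phi^2$ increases from zero, and $U$ is strictly convex in $s$.

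For convex $U$, the function $y$ is non-decreasing in every sector. To see this, suppose that $y'(s_1)<0$, and let $y_1=y(s_1)$. There is an $s_0<s_1$ with $\Phi(s_0,y_1)\ge0$: take $s_0=0$ if $y(0)\ge y_1$, and otherwise the first point at which $y=y_1$.

Since $\Phi(\cdot,y_1)$ is concave, it is negative with negative slope for all $s\ge s_1$. Its sign gives $y<y_1$ for $s>s_1$, and its slope gives $y_1^2<U'(\infty)/2$. This contradicts the decay law $-s^{-1}\ln f\to\sqrt{U'(\infty)/2}$.

*3. Level ordering.* Let $\lambda=\lambda_{n+1,l}$, now with $l\ge0$. The substitution $u=s^{(l+1)/2}f$ turns the quadratic form of $\frac12(\mathcal H_l-\lambda)$ into that of

$$S_l=-\frac{d^2}{ds^2}+\frac{l^2-1}{4s^2}+\frac{U-\lambda}{2s}.$$

This operator has a zero mode with $n+1$ nodes, and hence $n+2$ non-positive eigenvalues. Let its ground state be $u_0=s^{(l+1)/2}F$, with eigenvalue $-\tau$. Then $F$ is a nodeless eigenfunction for the strictly convex potential $U+2\tau s$. Therefore $Y=-F'/F$ is non-decreasing and not constant.

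The Darboux map $u\mapsto u_0(u/u_0)'$ sends the other $n+1$ eigenfunctions to eigenfunctions of

$$S_l-2(\ln u_0)''=S_{l+2}+2Y'.$$

They decay at infinity and are $O(s^{(l+3)/2})$ at the origin. Thus $S_{l+2}$ is negative definite on their span, which proves $\lambda_{n,l+2}<\lambda$.

For the second inequality, let $f_l$ be the nodeless eigenfunction of $\mathcal H_l$. From $\mathcal H_{l+1}=\mathcal H_l-2\,d/ds$, both $\lambda_{0,l}-\lambda_{0,l-1}$ and $\lambda_{0,l+1}-\lambda_{0,l}$ are averages of $2y_l$. The respective weights are $s^{l-1}f_{l-1}f_l$ and $s^{l+1}f_lf_{l+1}$.

The ratio of the radial functions, $sf_{l+1}/f_{l-1}$, increases by the Wronskian argument used for Eq. (2), because the difference of their centrifugal potentials decreases. The ratio of the second weight to the first therefore increases too. As $y_l$ is non-decreasing, the second average is at least the first. ∎

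## IV. Nonlinear dynamics

We now select a nodeless mode. Put $b=b_{0,l}$, $E=l+(2+x)b$ and $\psi=\sqrt2\,e_{0,l}\cos l\theta$, normalized in the plane. We consider two limits, with the detuning $x$ fixed:

- (i) $l\to\infty$, with any $g>0$ and $-1<x<1$;
- (ii) $g\to0$, with any $l\ge2$ and $-1<x<0$.

**Theorem 3.** *Sufficiently close to either limit, $l$ is selected, with $\gamma\sim b\sqrt{1-x^2}$. Perturb the $\pi$-state by $\eta w_0$, where $w_0\in D(H)^2$ is arbitrary except that its component along the growing modes is non-zero.*

*As $\eta\to0$, the solution shifted in time by $\gamma^{-1}\ln(1/\eta)$ converges. The limit depends on $w_0$ only through a rotation and a time shift. Its clouds have equal atom numbers and zero angular momentum at all times. With $\theta$ measured from an antinode, its population $P=|\langle\psi,\chi^\alpha\rangle|^2$ satisfies*

$$P(t)=\frac{(1-x^2)\,(1+o(1))}{(\Lambda-x)\cosh2\gamma(t-t_0)+1-x\Lambda},\qquad\Lambda=\frac{g\,d\mu/dg+g\int\psi^4}{2b}-2,\tag{15}$$

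*for some $t_0$, uniformly for bounded $\gamma|t-t_0|$, in both limits (i) and (ii).*

### A. Emergence of a star pattern from noise

In limit (i), selection follows from Theorem 1. In limit (ii), Eq. (5) restricts instabilities to pairs with $k+m+l'=l$, and Eq. (10) applies to them. Taking $j=k-m\ge0$, Eq. (3) gives

$$b_k/b\to2^{-j}\tbinom{l+j}{k},\qquad b_m/b\to2^j\tbinom{l-j}{m}.$$

Up to $o(1)$, Eq. (10) then bounds $2+x$ from below by:

- $\binom lk\ge2$, if $k=m\ge1$;
- $2+\frac12(\sqrt l-1)^2$, if $(k,m)=(1,0)$;
- $3b_m/4b\ge3$, for all other pairs with $j\ge1$.

Since $x<0$, only $k=m=0$ remains. Its determinant is treated as in Sec. III A.

Write the equation for the perturbation as $\dot w=\mathcal Aw+\mathcal N(w)$. In two dimensions $D(H)$ is an algebra, so $\mathcal N$ is a bounded polynomial on $D(H)^2$ with quadratic and cubic terms.

We use the exponential trichotomy of Lin and Zeng [12]. It applies to a linear Hamiltonian system whose energy has finitely many non-positive directions and is coercive on a complement, as here. It states that the flow grows at most polynomially on an invariant complement of its finite-dimensional growing and decaying spectral subspaces. These bounds carry over to the domain $D(H)^2$ of the generator. Hence, for $t\ge0$,

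$$\|e^{t\mathcal A}\|\le Ce^{\gamma t},\qquad e^{t\mathcal A}w_0=e^{\gamma t}w_u+o(e^{\gamma t}).$$

Here $w_u$ is the same in both clouds, and is a positive multiple of a fixed radial function times $\cos l(\theta-\theta_0)$. We set $\theta_0=0$.

With $t_\eta=\gamma^{-1}\ln(1/\eta)$, the shifted solution obeys

$$w(t)=\eta e^{(t+t_\eta)\mathcal A}w_0+\int_{-t_\eta}^te^{(t-t')\mathcal A}\mathcal N(w(t'))\,dt'.$$

For sufficiently negative $t_1$, this is a contraction on a ball in the norm $\sup_{t\le t_1}e^{-\gamma t}\|w(t)\|$, uniformly in $\eta$. The same holds for the limiting equation, which has source $e^{\gamma t}w_u$ and lower limit $-\infty$.

Gronwall's inequality and dominated convergence show that the solutions converge to the unique solution of that equation. Global well-posedness of the defocusing equation in the energy space [13] extends the convergence to every finite time.

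By uniqueness, the limit inherits the symmetries of $w_u$. It is even in $\theta$, and

$$\chi^{\beta/\alpha}(r,\theta)=-\chi^{\alpha/\beta}(r,\theta+\pi/l).\tag{16}$$

This proves the statements about atom number and angular momentum. The limit also has the same norm and energy as the $\pi$-state.

### B. Confinement to the selected mode

By Eq. (16), $\chi=\chi^\alpha$ contains only angular momenta that are multiples of $l$. Let $\Pi$ project onto the odd multiples. Equation (1) becomes

$$i\dot\chi=(H-\mu-2\kappa\Pi+g|\chi|^2)\chi .\tag{17}$$

Write $\chi=c_0\phi+z\psi+a+\xi$, where $\Pi a=0$, $a\perp\phi$, $\Pi\xi=\xi$ and $\xi\perp\psi$. Equating the energy to that of the $\pi$-state gives the exact identity

$$\langle a,(H+W-\mu)a\rangle+\langle\xi,(H-E)\xi\rangle+\int W|\Pi\chi|^2+\frac g2\int\big(|\chi|^2-\phi^2\big)^2=(2+x)\,b\,|z|^2 .\tag{18}$$

Every term on the left is non-negative. The first operator has a spectral gap on the complement of $\phi$, and $H\ge l+2$ on the space containing $\xi$. Consequently, at all times,

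$$\|a\|_{H^1}+\|\xi\|+l^{-1/2}\|\nabla\xi\|=O(\sqrt b\,|z|),\qquad\|a+\xi\|_4=o(|z|).\tag{19}$$

The last estimate uses $\|f\|_4^2\le C\|f\|\|\nabla f\|$. Energy conservation thus controls all the other modes.

### C. Growth and decay of the pattern

*Limit (i).* Normalization gives $1-|c_0|^2=(1+O(b))|z|^2$. Integrating $|\chi|^2-\phi^2$ against $\phi^2$ and using Eqs. (18) and (19) shows that this quantity is $O(\sqrt b\,|z|)$. Hence $|z|^2=O(b)$.

Let $\zeta=(H+3W-\mu)^{-1}\phi$. Differentiating the ground-state equation for $\sqrt g\,\phi$ with respect to $\mu$ gives

$$\frac1{2\langle\zeta,\phi\rangle}=g\frac{d\mu}{dg}.$$

Set $\Theta=\arg\langle\zeta,\chi\rangle$, and write $e^{-i\Theta}\chi=\phi+w$ with $w=\tilde a+z\psi+\xi$, absorbing the phase into $z$ and $\xi$. Since $\Theta=\arg c_0+O(\|a\|)$, the function $\tilde a$ obeys the same bounds as $a$. Moreover, $\|\psi\|_\infty^2=O(l^{-1/2})$, so $\|w\|_4=o(|z|)$.

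We project Eq. (17) on $\zeta$ and take the real part. The linear terms give $\langle\phi,\operatorname{Re}w\rangle=-\|w\|^2/2$, and the nonlinear terms are $O(\|w\|_4^2)$. Therefore

$$\dot\Theta=\big(g\,d\mu/dg+o(1)\big)|z|^2 .$$

Next we project on $\psi$. There are three error terms:

- The coupling to $\xi$ is $O(\|W\psi\|\|\xi\|)$, where $\|W\psi\|^2=O(l^{2\mu}3^{-l})=o(b)$.
- By symmetry, each quadratic term that contributes contains one factor of $\tilde a$ and one of $\Pi w$. It is therefore $O(\|\psi\|_\infty\|\tilde a\||z|)$.
- The cubic terms are $o(|z|^3)$.

Each is $o(b)|z|$. Since $g\,d\mu/dg\sim2b\Lambda$, we obtain

$$i\dot z=b\big(-xz+z^*+2\Lambda|z|^2z\big)+o(b)|z|.\tag{20}$$

*Limit (ii).* Here Eq. (19) lets us project Eq. (17) directly on $\phi$ and $\psi$:

$$\begin{aligned}i\dot c_0&=g\Big(\int\phi^4\Big)(|c_0|^2-1)c_0+b\,(2|z|^2c_0+c_0^*z^2)+o(b),\\ i\dot z&=-(2+x)bz+b\,(2|c_0|^2z+c_0^2z^*)+g\Big(\int\psi^4\Big)|z|^2z+o(b)|z|,\end{aligned}\tag{21}$$

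with $|c_0|^2+|z|^2=1+o(1)$.

Let $\vartheta$ be the phase of $z$ relative to the condensate. Without their error terms, Eqs. (21) read $\dot P=b\,\partial_\vartheta\mathcal K$ and $\dot\vartheta=-b\,\partial_P\mathcal K$, where

$$\mathcal K=P\big[\Lambda P-x+(1-P)\cos2\vartheta\big].$$

Equation (20) is the limit of the same system as $\Lambda\to\infty$ at fixed $\Lambda P$. Pendulum Hamiltonians of this type are familiar from spin mixing [14] and from resonant beating in weakly nonlinear Schrödinger equations [15].

In both limits, $Z=\sqrt{\Lambda P}\,e^{i\vartheta}$ therefore obeys a fixed planar equation in the time $bt$, up to an error $o(1)|Z|$. This holds as long as $P$ stays away from $1$. The origin is a saddle with exponents $\pm\sqrt{1-x^2}$.

Our solution tends to the origin as $t\to-\infty$ and is not identically zero. It cannot remain for all time in a sufficiently small fixed disk, because the Green's function of the saddle would then give $\sup|Z|\le\frac12\sup|Z|$.

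We measure time from its first exit from that disk. By Gronwall's inequality, every subsequence has a further subsequence that converges on bounded time intervals to a solution of the planar equation. That solution stays in the disk at all negative times, so it lies on the unstable manifold. The two branches of this manifold differ only by a sign.

On the unstable manifold $\mathcal K=0$, and eliminating $\vartheta$ gives

$$\dot P^2=4b^2P^2\big[1+x-(\Lambda+1)P\big]\big[1-x+(\Lambda-1)P\big].$$

Here $P<\frac12$ throughout, so the reduction remains valid. The substitution $P\to1/P$ makes the right-hand side quadratic, and integration yields Eq. (15). ∎

The peak population is $(1+x)/(\Lambda+1)$. At high angular momentum this becomes

$$P_{\max}\sim\frac{2\,(E-\lambda^{(1)}_{0,l})}{g\,d\mu/dg}.$$

The growth stops because depletion lowers the chemical potential and detunes the resonance. At weak interactions,

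$$\Lambda\to2^{l-1}\Big[1+\tfrac32\,4^{-l}\tbinom{2l}{l}\Big]-2,$$

which gives $P_{\max}=8(1+x)/17$ for $l=2$ and $32(1+x)/329$ for $l=4$.

## V. Conclusion

We have shown that the mode selection found numerically in Ref. [7] persists at every repulsive interaction strength. For each radial quantum number $n$, all bands of sufficiently high angular momentum are isolated. For large $n$, the last competing process creates one atom with $n+1$ radial nodes and one with none, and it sets the threshold $6n2^n$. For $g\le\pi/3$, every angular momentum can be selected. In the two limits of Sec. IV, a selected nodeless mode grows from generic noise into a symmetric pattern and then returns its atoms according to Eq. (15).

These results concern zero-temperature mean-field theory. The bands at high $l$ are exponentially narrow and grow correspondingly slowly, so experiments will favor the lowest isolated ones. Our proof gives no explicit value of $l_*(n,g)$ at fixed $n$, and so does not certify the particular example $g=7$, $l=4$ of Ref. [7]. Theorem 3 describes the first pulse for vanishing noise. How many pulses survive at finite noise, before counter-rotation can develop, remains open.

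## References

[1] I. Lesanovsky and W. von Klitzing, Phys. Rev. Lett. **98**, 050401 (2007).

[2] J. Brand, T. J. Haigh, and U. Zülicke, arXiv:0805.4447.

[3] E. Nicolau, J. Mompart, B. Juliá-Díaz, and V. Ahufinger, arXiv:2001.04394.

[4] L. Batini, S. Erne, J. Schmiedmayer, and J. Berges, arXiv:2410.10543.

[5] C. Klempt *et al.*, arXiv:0902.2058; M. Scherer *et al.*, arXiv:1007.2342.

[6] W. Wills, D. Blume, and Q. Guan, arXiv:2604.16732.

[7] T. W. A. Montgomery, R. G. Scott, I. Lesanovsky, and T. M. Fromhold, arXiv:1001.4344.

[8] C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**, 119 (1988); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[9] R. M. Kalas, D. Solenov, and E. Timmermans, arXiv:0910.2711.

[10] N. R. Bernier, E. G. Dalla Torre, and E. Demler, arXiv:1402.4487.

[11] H. Grosse and A. Martin, Phys. Lett. B **134**, 368 (1984); B. Baumgartner, H. Grosse, and A. Martin, Nucl. Phys. B **254**, 528 (1985); H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997), and references therein.

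[12] Z. Lin and C. Zeng, *Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs*, arXiv:1703.04016.

[13] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).

[14] W. Zhang, D. L. Zhou, M.-S. Chang, M. S. Chapman, and L. You, Phys. Rev. A **72**, 013602 (2005).

[15] B. Grébert and C. Villegas-Blas, arXiv:1008.3527; B. Grébert, É. Paturel, and L. Thomann, arXiv:1208.5680.
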